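\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Np}{N_{\mathrm{par}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Area}{Area}

\title{Non-Veech surfaces have few parabolic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
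\noindent We prove that a non-Veech translation surface of genus $g$ has $O(L^{2-\varepsilon_g})$ parabolic directions containing a cylinder of circumference at most $L$. We also prove that, near almost every point of any orbit closure, the Veech property is decided by testing at most $8g^2$ prescribed directions for parabolicity. Each statement strengthens the theorem of Gottlieb Fenves \cite{GF} that completely parabolic surfaces are Veech.
\end{abstract}

Throughout, $x=(X,\omega)$ is a translation surface of unit area and genus $g\ge 2$, and $\Gamma$ is its stabilizer in $G=\SL_2(\R)$. One calls $x$ \textit{Veech} when $\Gamma$ is a lattice. A \textit{cylinder direction} is a direction containing a cylinder. It is \textit{parabolic} if its cylinders fill $X$ and all ratios of their moduli are rational. Veech \cite{Vee} showed that Veech surfaces are \textit{completely parabolic}, meaning that all of their cylinder directions are parabolic. Smillie-Weiss \cite[Question 5]{SmiWei2} asked about the converse. It was proved by Lanneau-Nguyen-Wright \cite{LanNguWri} when the orbit closure has rank 1, and by Gottlieb Fenves \cite{GF} in general. For other ways to recognize Veech surfaces, see Vorobets \cite{Vor} and Smillie-Weiss \cite{SmiWei}.

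Thus a non-Veech surface has at least one cylinder direction which is not parabolic. Its parabolic directions can nevertheless be dense, as in the examples of McMullen \cite{McM1} and Hubert-Schmidt \cite{HubSch}. Our main theorem says that they are always rare. Let $\ell(\theta)$ be the least circumference of a cylinder in the direction $\theta$, and let $\Np(x,L)$ be the number of parabolic directions with $\ell(\theta)\le L$. By Masur \cite{Mas1,Mas2}, the number of all cylinder directions with $\ell(\theta)\le L$ is comparable to $L^2$ for large $L$.

\begin{thm}\label{thm:count}
For each $g\ge2$ there is $\varepsilon_g>0$ such that every non-Veech surface $x$ of genus $g$ satisfies
\[
\Np(x,L)=O_x(L^{2-\varepsilon_g}).
\]
In particular, a surface is Veech if and only if its parabolic directions have positive upper density among its cylinder directions, ordered by $\ell$.
\end{thm}

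Our second theorem replaces complete parabolicity by a condition on a bounded number of directions. Orbit closures are taken for the action of $G$ on a stratum of unit-area surfaces.

\begin{thm}\label{thm:test}
Let $\Mc$ be an orbit closure in genus $g$. For almost every $y\in\Mc$ there are a neighborhood $U$ of $y$ in $\Mc$ and at most $8g^2$ cylinders, persisting throughout $U$, such that a surface in $U$ is Veech if and only if each of these cylinders lies in a parabolic direction.
\end{thm}

A dense orbit in $\Mc$ meets $U$, so this also contains the theorem of \cite{GF}. It gives the following length bound, which is uniform over all trace fields.

\begin{cor}\label{cor:uniform}
Every orbit closure $\Mc$ contains a finite union $\Zc$ of smaller orbit closures with the following property. For each compact subset of $\Mc\setminus\Zc$ there is an $L$ such that a surface in that subset is Veech if and only if all of its cylinder directions with $\ell(\theta)\le L$ are parabolic.
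\end{cor}

Both proofs start from the observation in \cite{GF} that cylinder areas in parabolic directions are totally positive. For Theorem \ref{thm:count} we deduce that the ratios of moduli in these directions take finitely many values, and then bound $\Np$ in terms of the critical exponent of $\Gamma$ (Proposition \ref{prop:exponent}). The constant $\varepsilon_g$ comes from Solan's gap theorem for critical exponents \cite{Sol}. The weaker bound $\Np(x,L)=o(L^2)$, which already implies the theorem of \cite{GF}, is proved without any information on orbit closures. For Theorem \ref{thm:test} we show that a Galois conjugate of the tautological plane would have to be almost invariant under the algebraic hull. This adapts the strategy of Matheus-Wright \cite{MatWri} and Eskin-Filip-Wright \cite{EFW} for finiteness of Teichm\"uller curves, which is also used in \cite{Sol}.

We fix some notation. Let $\Sigma$ be the zero set of $\omega$, and let $n=\dim H^1(X,\Sigma;\R)\le 4g-3$. The \textit{tautological plane} $P_x\subset H^1(X,\Sigma;\R)$ is spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$. We regard the bivector $B_x=\operatorname{Re}\omega\wedge\operatorname{Im}\omega$ as the alternating form
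\[
B_x(u,v)=\det(\hol u,\hol v)\qquad\text{on } H_1(X,\Sigma;\Z).
\]
Both $P_x$ and $B_x$ are unchanged by parallel transport along $G$-orbits. Let $p$ be the map from relative to absolute cohomology, and let $\Omega$ be the pullback by $p$ of the cup product. We also view $\Omega$ as a linear functional on bivectors, so that $\Omega(B_x)=1$. If a cylinder $C$ has core curve $\alpha$ and $\beta$ is a saddle connection crossing $C$, we orient them so that $B_x(\alpha,\beta)=\Area(C)$. Each direction contains at most $3g-3$ cylinders.

The first lemma is the construction of Thurston \cite{Thu} and Veech \cite{Vee}; see also Hubert-Lanneau \cite{HubLan}. We include the proof because it is used again below.

\begin{lemma}\label{lemma:TV}
Suppose $x$ has two parabolic directions. Then there are a totally real number field $K\subset\R$ and $A\in G$ such that the real and imaginary parts $\xi,\eta$ of the form on $Ax$ lie in $H^1(X,\Sigma;K)$. For each embedding $\sigma\neq\id$ of $K$, the plane $\sigma P_x$ spanned by $\sigma\xi$ and $\sigma\eta$ is $\Omega$-orthogonal to $P_x$.
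\end{lemma}
\begin{proof}
Move the two directions to the horizontal and the vertical. Let $h$ be the vector of heights of the horizontal cylinders, $w$ the vector of widths of the vertical cylinders, and $M$ the matrix of intersection numbers of their core curves. The circumferences are the entries of $Mw$ and $M^{\mathsf T}h$. Hence
\begin{equation}\label{eq:TV}
h=t\,DMw,\qquad w=t'D'M^{\mathsf T}h,
\end{equation}
where $t,t'>0$ and the positive rational diagonal matrices $D,D'$ record the ratios of the moduli. So $h$ is a positive eigenvector of the rational matrix $DMD'M^{\mathsf T}$. This matrix is nonnegative, irreducible because $X$ is connected, and self-adjoint for the inner product $u^{\mathsf T}D^{-1}v$. The eigenvalue $\lambda$ of $h$ is therefore simple by Perron-Frobenius, and $K=\Q(\lambda)$ is totally real. After applying a diagonal element of $G$, the entries of $h$ lie in $K$. So do those of $w$, by \eqref{eq:TV} and the area relation $h^{\mathsf T}Mw=1$. Then $t\in K$ as well.

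The class $\xi$ is the combination, with coefficients $w$, of the integral classes dual to the vertical core curves. Likewise $\eta$ is the combination, with coefficients $h$, of those dual to the horizontal core curves. This proves the first claim and shows that $\Omega(\xi,\sigma\xi)=\Omega(\eta,\sigma\eta)=0$. By \eqref{eq:TV}, the pairings $\Omega(\sigma\xi,\eta)=h^{\mathsf T}M\sigma(w)$ and $\Omega(\xi,\sigma\eta)=\sigma(h)^{\mathsf T}Mw$ are multiples of $h^{\mathsf T}D^{-1}\sigma(h)$. This vanishes, since $h$ and $\sigma(h)$ are eigenvectors with different eigenvalues.
\end{proof}

For such an $x$, put $d=[K:\Q]$ and fix an integer $Q\ge1$ for which $QB_x$ takes values in $\Oc_K$. Part (1) of the next lemma is from \cite{GF}.

\begin{lemma}\label{lemma:moduli}
Suppose $x$ has two parabolic directions. Let the cylinders in any parabolic direction have circumferences $c_j$, heights $h_j$, areas $a_j$ and moduli $\mu_j=h_j/c_j$. Then:
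\begin{enumerate}
\item[(1)] $a_j\in K$, and $0<\sigma(a_j)\le 1$ for every embedding $\sigma$ of $K$;
\item[(2)] $a_j\ge Q^{-d}$;
\item[(3)] if $\mu_j/\mu_i=r/s$ with $r,s$ coprime positive integers, then $rs\le Q^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $\alpha_j$ and $\beta_j$ the core curves and crossing saddle connections, we have $c_ih_j=B_x(\alpha_i,\beta_j)\in Q^{-1}\Oc_K$ for all $i,j$. In particular $a_j$ and $c_j/c_i$ lie in $K$. So $a_j/a_i=(\mu_j/\mu_i)(c_j/c_i)^2$ is positive under every embedding. Now (1) follows from $1/a_i=\sum_j a_j/a_i$. Since $Qa_j$ is a nonzero algebraic integer, (1) gives $1\le\prod_\sigma\sigma(Qa_j)\le Q^da_j$, which is (2).

For (3), the algebraic integers $b=Qc_ih_j$ and $b'=Qc_jh_i$ have ratio $r/s$. As $r$ and $s$ are coprime, $e=b/r=b'/s$ is an integer combination of $b$ and $b'$, so it is a nonzero element of $\Oc_K$. We have $rse^2=bb'=Q^2a_ia_j$. Taking norms and using (1) gives $(rs)^d\le Q^{2d}$.
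\end{proof}

Until the end of the proof of Theorem \ref{thm:count}, we assume that $x$ has two parabolic directions, and implied constants depend only on $x$. Since $(c_i/c_j)^2=a_i\mu_j/(a_j\mu_i)$, Lemma \ref{lemma:moduli} shows that every cylinder in a parabolic direction $\theta$ has
\begin{equation}\label{eq:shape}
c_j\asymp\ell(\theta),\qquad h_j\asymp 1/\ell(\theta).
\end{equation}
Let $v_\theta$ be the holonomy of a shortest cylinder in the direction $\theta$. It is defined up to sign, and $\gamma v_\theta=\pm v_{\gamma\theta}$ for $\gamma\in\Gamma$. For distinct parabolic directions, let $i(\theta,\theta')$ be the total number of intersections between the core curves in the direction $\theta$ and those in the direction $\theta'$.

The next lemma shows that parabolic directions which are close to other parabolic directions belong to few cusps. Smillie-Weiss \cite{SmiWei3} use pairs of cylinder decompositions in a similar way to prove finiteness of cusps of bounded area.

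\begin{lemma}\label{lemma:cusps}
Distinct parabolic directions satisfy
\begin{equation}\label{eq:intersection}
1\le i(\theta,\theta')\ll|\det(v_\theta,v_{\theta'})|.
\end{equation}
For $\rho\ge1$, let $\Theta_\rho$ be the set of parabolic directions $\theta$ such that $i(\theta,\theta')\le\rho$ for some parabolic $\theta'\ne\theta$. Then $\Theta_\rho$ is a union of $O(\rho^n)$ orbits of $\Gamma$.
\end{lemma}
\begin{proof}
Let $\phi$ be the angle between $\theta$ and $\theta'$. The two cylinder decompositions cut $X$ into $i(\theta,\theta')$ parallelograms. Each has area $h_jh'_k/\sin\phi$, where $h_j$ and $h_k'$ are the heights of the two cylinders containing it. The total area is 1, so \eqref{eq:shape} gives \eqref{eq:intersection}.

Suppose $i(\theta,\theta')\le\rho$, and choose $A\in G$ taking $\theta$ to the horizontal and $\theta'$ to the vertical. Replace each rectangle of $Ax$ by a unit square. The result is a square-tiled surface in the stratum of $x$ with at most $\rho$ squares, all of whose horizontal cylinders have height 1. Such a surface is determined by one of finitely many cylinder diagrams and by $n$ integers in $[0,\rho]$: the twists of the cylinders, and the lengths of a maximal homologically independent set of horizontal saddle connections. So there are $O(\rho^n)$ possibilities. Label the rows by the ratios of the horizontal moduli of $Ax$, and the columns by the ratios of the vertical moduli. By Lemma \ref{lemma:moduli}(3), there are $O(1)$ possible labelings.

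Suppose two pairs $(\theta_1,\theta_1')$ and $(\theta_2,\theta_2')$, with matrices $A_1$ and $A_2$, give the same labeled surface. Then they have the same $M$ in \eqref{eq:TV}, and the same $D$ and $D'$ up to scalars. By Perron-Frobenius their vectors $h$ are proportional, and hence so are their vectors $w$. Both surfaces have unit area, so $A_1x=A_3A_2x$ for a diagonal $A_3\in G$. The element $A_1^{-1}A_3A_2\in\Gamma$ takes $\theta_2$ to $\theta_1$.
\end{proof}

Let $\delta\le 1$ be the \textit{critical exponent} of $\Gamma$, that is, the abscissa of convergence of $\sum_{\gamma\in\Gamma}\|\gamma\|^{-2s}$, where $\|\cdot\|$ is the operator norm. Since $\Gamma$ is non-elementary and contains parabolic elements, $\delta>1/2$ by Beardon \cite{Bea}. We now count directions in a given set of cusps, using circle averages as in Eskin-Masur \cite{EskMas}.

\begin{lemma}\label{lemma:orbitcount}
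Let $\Theta$ be a union of $J<\infty$ orbits of parabolic directions under $\Gamma$, and let $N_\Theta(L)$ be the number of $\theta\in\Theta$ with $\ell(\theta)\le L$. Then $N_\Theta(L)\ll J^{1/2}L^{2\delta}$ for $L\ge 1$. If $\Gamma$ is not a lattice, then also $N_\Theta(L)=o(L^2)$.
\end{lemma}
\begin{proof}
Define a left $\SO(2)$-invariant function on $G/\Gamma$ by
\[
F(A\Gamma)=\#\{\theta\in\Theta:|Av_\theta|\le1\}.
\]
By \eqref{eq:intersection}, the angles between the vectors counted here are bounded below, so $F\ll1$.

By unfolding, $\int F$ is the sum, over $J$ representatives $\theta$, of the volume of $\{A\in G:|Av_\theta|\le1\}$ modulo the stabilizer of $\theta$ in $\Gamma$. To bound this volume, move $x$ in its orbit so that $v_\theta=e_1$. The shortest horizontal cylinder then has modulus equal to its area. By parts (2) and (3) of Lemma \ref{lemma:moduli}, there is $0<\tau\ll1$ with $\tau\mu_j\in\Z$ for all $j$. Hence the stabilizer contains $u_\tau=\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$. Haar measure is the product of Lebesgue measure in $Ae_1$ and in the shear parameter, so the volume is $O(\tau)$. Thus $\int F\ll J$ and $\|F\|_2\ll J^{1/2}$.

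Let $g_t=\diag(e^t,e^{-t})$ and $\Av_tF(A\Gamma)=\int_{\SO(2)}F(g_trA\Gamma)\,dr$. If $|v|\le e^t/2$ and the angle between $rv$ and the vertical is at most $e^{-2t}$, then $|g_trv|\le1$. Taking $e^t=4L$, we get $N_\Theta(L)\ll L^2\Av_tF(A\Gamma)$ for every $A$ in $W=\{A:\|A\|\le2\}$. Integrating over $W$ gives
\begin{equation}\label{eq:coefficient}
N_\Theta(L)\ll L^2\langle\Av_tF,\psi\rangle_{L^2(G/\Gamma)},\qquad \psi(A\Gamma)=\#(A\Gamma\cap W).
\end{equation}
The function $\psi$ is bounded, compactly supported and left $\SO(2)$-invariant. So the inner product equals the matrix coefficient $\langle F(g_t\,\cdot),\psi\rangle$. If $\Gamma$ is not a lattice, then $L^2(G/\Gamma)$ has no nonzero invariant vector, and the coefficient tends to 0 by the Howe-Moore theorem \cite{HowMoo}.

For the quantitative bound, we use the Elstrodt-Patterson-Sullivan theorem \cite[Theorem 2.17]{Sul}: for any torsion-free Fuchsian group with $\delta\ge1/2$, finitely generated or not, the $L^2$-spectrum of the Laplacian on the quotient lies in $[\delta(1-\delta),\infty)$. Our group $\Gamma$ acts faithfully on the finitely generated group of periods of $x$. It therefore has a torsion-free subgroup of finite index, and the same spectral bound holds for $\SO(2)\backslash G/\Gamma$. On this space $\Av_t$ is a function of the Laplacian, whose value at the spectral point $z(1-z)$ is
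\[
\Phi_z(t)=\int_{\SO(2)}|g_tre_1|^{-2z}\,dr.
\]
For real $z$, this is convex in $z$ and symmetric about $1/2$. So on the spectrum, where we may take $1/2\le\operatorname{Re}z\le\delta$, we have $|\Phi_z(t)|\le\Phi_\delta(t)\ll e^{-2(1-\delta)t}$. The last estimate uses $\delta>1/2$. Hence $\|\Av_tF\|_2\ll L^{2\delta-2}J^{1/2}$, and \eqref{eq:coefficient} finishes the proof.
\end{proof}

\begin{prop}\label{prop:exponent}
Suppose $x$ has two parabolic directions. Then
\[
\Np(x,L)\ll L^{2-(1-\delta)/g}\qquad\text{for }L\ge1,
\]
and $\Np(x,L)=o(L^2)$ if $\Gamma$ is not a lattice. On the other hand, $\Np(x,L)$ is not $O(L^{2s})$ for any $s<\delta$.
\end{prop}
\begin{proof}
Let $\rho\ge 1$. Any two parabolic directions outside $\Theta_\rho$ have intersection number greater than $\rho$. If both have $\ell\le L$, then by \eqref{eq:intersection} the angle between them is $\gg\rho/L^2$. Therefore
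\[
\Np(x,L)\ll 1+L^2/\rho+N_{\Theta_\rho}(L).
\]
If $\Gamma$ is not a lattice, Lemmas \ref{lemma:cusps} and \ref{lemma:orbitcount} give $\limsup_L \Np(x,L)/L^2\ll1/\rho$ for every $\rho$, so $\Np(x,L)=o(L^2)$. In all cases they give $N_{\Theta_\rho}(L)\ll\rho^{n/2}L^{2\delta}$. Take $\rho=L^{(1-\delta)/g}$. Since $n/2+1\le2g$, we have $\rho^{n/2}L^{2\delta}\le L^2/\rho$, which proves the upper bound.

If the last assertion failed, then $\sum_\theta\ell(\theta)^{-2s}$, summed over parabolic directions, would converge for some $s\in(1/2,\delta)$. Move $x$ in its orbit so that $v_\theta=e_1$ for some parabolic $\theta$, and choose $u_\tau\in\Gamma$ as above. For $\gamma\in\Gamma$, the columns of $\gamma u_\tau^j$ are $\gamma e_1$ and $\gamma e_2+j\tau\gamma e_1$. Since $s>1/2$, it follows that
\[
\sum_{j\in\Z}\|\gamma u_\tau^j\|^{-2s}\ll|\gamma e_1|^{-2s}=\ell(\gamma\theta)^{-2s}.
\]
The group $\langle u_\tau\rangle$ has finite index in the stabilizer of $\theta$. So $\sum_\gamma\|\gamma\|^{-2s}$ converges, contradicting $s<\delta$.
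\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
There is nothing to bound if $x$ has at most one parabolic direction. Otherwise we apply Solan's theorem \cite{Sol}: for each $g$ there is $\varepsilon'_g>0$ such that the stabilizer of any genus $g$ surface either is a lattice or has $\delta\le1-\varepsilon'_g$. By Proposition \ref{prop:exponent}, we may take $\varepsilon_g=\varepsilon_g'/g$. The density statement follows from Masur's lower bound and the complete parabolicity of Veech surfaces.
\end{proof}

We turn to Theorem \ref{thm:test}, and first recall what we need about an orbit closure $\Mc$. By Eskin-Mirzakhani-Mohammadi \cite[Theorems 2.1 and 2.2]{EMM}, the cone over $\Mc$ is locally $T\otimes\mathbb{C}$ in period coordinates, for a flat subbundle $T\subset H^1(X,\Sigma;\R)$. Moreover $\Mc$ carries an ergodic $G$-invariant probability measure in the Lebesgue class, and every proper closed invariant subset of $\Mc$ is a finite union of smaller orbit closures. As is customary, we pass to a finite cover of the stratum with labeled zeros and no orbifold points, and regard $\Mc$ as a connected, properly immersed manifold. Its self-intersections form a closed null set, and we choose $y$ outside it. Closed orbits are exactly the orbits of Veech surfaces, by a theorem of Smillie (see \cite{SmiWei4}). We may therefore assume that $\Mc$ is not a closed orbit, so that $\dim T\ge3$.

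By Wright \cite[Theorems 1.1 and 1.5]{Wri2}, $T$ is defined over a real number field $k$, and $k$ lies in the holonomy field of every surface in $\Mc$. In particular $k\subseteq K$ whenever Lemma \ref{lemma:TV} applies. Each real embedding $\iota$ of $k$ gives a Galois conjugate flat bundle $T^\iota$, and
\begin{equation}\label{eq:degree}
\sum_\iota\dim pT^\iota\le 2g.
\end{equation}
The cup product is nondegenerate on each $pT^\iota$ by Avila-Eskin-M\"oller \cite{AEM}. Put $R^\iota=T^\iota\cap\ker p$, and let $\Aut(T^\iota)$ be the group of linear automorphisms of a fiber which preserve $\Omega$ and fix $R^\iota$ pointwise. For $r\in R^\iota$ and $\varphi\in(pT^\iota)^*$, this group contains the unipotent map
\begin{equation}\label{eq:transvection}
t\longmapsto t+\varphi(pt)\,r.
\end{equation}

The \textit{algebraic hull} $H_y^\iota$, defined for almost every $y$, is the largest group of automorphisms of $T^\iota_y$ which preserves the fibers of all $G$-invariant measurable subbundles of tensor constructions on $T^\iota$. Eskin-Filip-Wright \cite[Theorem 1.2 and Section 4]{EFW} prove the following.
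\begin{itemize}
\item The monodromy group of $T^\iota$ is Zariski dense in $\Aut(T^\iota)$.
\item If $\iota\ne\id$, then $H_y^\iota=\Aut(T^\iota)$. If $\iota=\id$, then $H_y^\iota$ is the stabilizer of $P_y$ in $\Aut(T)$.
\end{itemize}
Accordingly, we set $S^\iota_y=T^\iota_y$ for $\iota\ne\id$, and let $S^{\id}_y$ be the $\Omega$-orthogonal of $P_y$ in $T_y$. In both cases $S_y^\iota\supseteq R^\iota$, and $H_y^\iota$ contains a copy of $\Sp(pS_y^\iota)$ which acts in the standard way on $pS_y^\iota$.

If $x\in\Mc$ has two parabolic directions and $\sigma\neq\id$ is an embedding of $K$, then Lemma \ref{lemma:TV} gives
\begin{equation}\label{eq:conjugate}
\sigma B_x=\sigma\xi\wedge\sigma\eta\in\Lambda^2S_x^\iota\quad\text{for }\iota=\sigma|_k,\qquad \Omega(\sigma B_x)=1.
\end{equation}
The following lemma is a form of McMullen's argument for constructing Teichm\"uller curves in genus two \cite{McM2}.

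\begin{lemma}\label{lemma:room}
If $x\in\Mc$ has two parabolic directions and is not Veech, then $\dim S_x^\iota\ge3$ for the restriction $\iota=\sigma|_k$ of some embedding $\sigma\ne\id$ of $K$.
\end{lemma}
\begin{proof}
Suppose not. As $\dim T\ge3$, every $\sigma\neq\id$ restricts to the identity on $k$. By \eqref{eq:conjugate}, for each such $\sigma$ the space $S_x^{\id}$ is a symplectic plane, and $\sigma B_x$ is the unique element of $\Lambda^2S_x^{\id}$ on which $\Omega$ equals 1. This description holds along the whole orbit of $x$ and depends continuously on the point of $\Mc$.

Let $x_j$ be a sequence in the orbit converging to some $z\in\Mc$. In a chart at $z$, the forms $QB_{x_j}$ take values in $\Oc_K$, and all of their Galois conjugates stay bounded. Since $\Oc_K$ contains only finitely many elements whose conjugates obey a given bound, $B_{x_j}=B_z$ for large $j$. In period coordinates this means that $x_j=A_jz$ with $A_j\to1$ in $G$. Thus $z$ lies in the orbit of $x$. The orbit is closed, so $x$ is Veech, a contradiction.
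\end{proof}

Call a cylinder $C$ on $y\in\Mc$ \textit{stable} if its boundary saddle connections remain parallel to its core curve on all nearby surfaces of $\Mc$. Stability is an open and $G$-invariant condition. In a chart, each of the countably many analytic functions $x\mapsto B_x(u,v)$ vanishes either identically or on a null set. So on almost every surface all cylinders are stable.

For a stable cylinder $C$ with core curve $\alpha$ and crossing saddle connection $\beta$, let $a_C=\alpha\wedge\beta$ be the functional $b\mapsto b(\alpha,\beta)$ on bivectors. On surfaces $x\in\Mc$ near $y$, the area of $C$ is $a_C(B_x)$. These $B_x$ span $\Lambda^2T$, so the restriction of $a_C$ to $\Lambda^2T$ does not depend on the choice of $\beta$. By Galois conjugation, neither does its restriction to $\Lambda^2T^\iota$. Let $E^\iota(y)\subseteq\Lambda^2(T^\iota)^*$ be the span of $\Omega$ and of the $a_C$ for all stable cylinders on $y$. Core curves are absolute classes, so $E^\iota(y)\subseteq(pT^\iota)^*\wedge(T^\iota)^*$. By \eqref{eq:degree},
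\begin{equation}\label{eq:dimension}
\sum_\iota\dim E^\iota(y)\le 2gn\le 8g^2-6g.
\end{equation}

\begin{lemma}\label{lemma:hull}
For almost every $y\in\Mc$ and every $\iota$, the following hold.
\begin{enumerate}
\item[(1)] $E^\iota(y)$ contains $\Lambda^2(pT^\iota)^*$.
\item[(2)] If $R^\iota\ne0$, then some stable cylinder on $y$ is crossed by a saddle connection $\beta$ which does not vanish on $R^\iota$.
\item[(3)] If a linear functional $v$ on $E^\iota(y)$ is bounded on the set of all $a_C$, then $v$ is fixed by every unipotent element of $H^\iota_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $E^\iota(y')\supseteq E^\iota(y)$ for $y'$ near $y$. So the set where $\dim E^\iota$ is maximal is open and invariant, and $E^\iota$ is a flat subbundle over it. The complement of this set is a finite union of smaller orbit closures, and hence has real codimension at least 2. It follows that for almost every $y$, the space $E^\iota(y)$ is invariant under the monodromy group of $\Mc$, and therefore under $\Aut(T^\iota)$.

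Take a stable cylinder $C$ on $y$. The integral classes $\alpha,\beta$ are linearly independent on $T$, because $B_y(\alpha,\beta)\ne0$. Hence they are independent on $T^\iota$. If $\beta$ vanishes on $R^\iota$, then $a_C$ is a nonzero decomposable element of $\Lambda^2(pT^\iota)^*$. Otherwise choose $r\in R^\iota$ with $\beta(r)=1$. The map \eqref{eq:transvection} pulls $a_C$ back to $a_C+\alpha\wedge\varphi$, so $\alpha\wedge\varphi\in E^\iota(y)$ for every $\varphi\in(pT^\iota)^*$. In either case $E^\iota(y)$ contains $\Omega$ and a nonzero decomposable element of $\Lambda^2(pT^\iota)^*$. This proves (1) if $\dim pT^\iota=2$. If $\dim pT^\iota\ge4$, that element is not a multiple of $\Omega$, and (1) follows because $\Lambda^2(pT^\iota)^*/\R\Omega$ is irreducible under $\Sp(pT^\iota)$.

(2) By Galois conjugation it is enough to treat $\iota=\id$. The orbit closure $\Mc$ contains horizontally periodic surfaces \cite{SmiWei4}. Choose one, $z$, with as many horizontal cylinders as possible. By Wright \cite[Lemma 8.6]{Wri}, every class in $T_z$ which vanishes on the horizontal core curves vanishes on all horizontal saddle connections. This applies to any nonzero $r\in R^{\id}$. The horizontal saddle connections, together with one saddle connection crossing each horizontal cylinder, span relative homology. So $r(\beta)\neq0$ for a saddle connection $\beta$ crossing some horizontal cylinder.

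That cylinder persists on surfaces near $z$, and is stable on almost all of them. The singularities on its boundary are among those on its boundary in $z$. It is therefore crossed by a saddle connection whose class differs from $\beta$ by horizontal saddle connections of $z$, and $r$ is nonzero on this class. The set of surfaces satisfying (2) is thus nonempty. It is also open and invariant, so it has full measure.

(3) Let $V(y)$ be the space of functionals $v$ on $E^\iota(y)$ for which
\[
|v|=|v(\Omega)|+\sup_C|v(a_C)|
\]
is finite, the supremum being over stable cylinders on $y$. By ergodicity, $V$ is a $G$-invariant measurable bundle of almost everywhere constant rank, and $|\cdot|$ is an invariant norm on it. The ellipsoid of largest volume in the unit ball gives an invariant measurable inner product on $V$. Both $V$ and the line spanned by this inner product are quotients of invariant subbundles of tensor constructions on $T^\iota$. So $H_y^\iota$ preserves $V(y)$ and acts on it by similarities. A unipotent similarity is the identity.
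\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Choose $y$ so that Lemma \ref{lemma:hull} holds and all cylinders on $y$ are stable. If $\dim pT\ge4$, we also require that no core curve on $y$ vanish on $S_y^{\id}$. This excludes only a null set: an integral class which is nonzero on $T$ vanishes on $S_y^{\id}$ exactly when its dual vector in $pT$ lies in $pP_y$, and this is a proper algebraic condition on $y$.

Let $\Cc_m$ be the finite set of cylinders on $y$ with circumference at most $m$. For large $m$ and every $\iota$, the set $\{\Omega\}\cup\{a_C:C\in\Cc_m\}$ spans $E^\iota(y)$. From this set choose a basis whose determinant has the largest possible absolute value. By Cramer's rule, every member of the set is a combination of the basis with coefficients in $[-1,1]$. Let $\Dc_m$ consist of the cylinders used in these bases, for all $\iota$, together with two non-parallel cylinders on $y$. By \eqref{eq:dimension}, $\Dc_m$ has at most $8g^2$ elements. Choose neighborhoods $U_m$ shrinking to $y$, on which each $C\in\Dc_m$ persists with area $a_C(B_x)$ and the last two cylinders remain non-parallel.

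We claim that $U_m$ and $\Dc_m$ have the required property for some $m$. Veech surfaces are completely parabolic. So if the claim fails, then for each large $m$ there is a non-Veech $x_m\in U_m$ on which every cylinder of $\Dc_m$ lies in a parabolic direction. In particular $x_m$ has two parabolic directions. Let $\sigma_m$ be the embedding given by Lemma \ref{lemma:room}. Pass to a subsequence on which $\iota=\sigma_m|_k$ is constant, so that $\dim S_y^\iota\ge3$. Put $b_m=\sigma_mB_{x_m}$, and regard it as an element of $\Lambda^2T_y^\iota$ using the flat connection.

We have $\Omega(b_m)=1$. For $C\in\Dc_m$, the number $a_C(b_m)$ is the image under $\sigma_m$ of the area of $C$ on $x_m$, so it lies in $(0,1]$ by Lemma \ref{lemma:moduli}(1). By the choice of basis,
\[
|a_C(b_m)|\le\dim E^\iota(y)\qquad\text{for all }C\in\Cc_m.
\]
Along a further subsequence, the $b_m$ therefore converge as functionals on $E^\iota(y)$. Their limit $v$ is bounded on the set of all $a_C$. By Lemma \ref{lemma:hull}(3), $v$ is fixed by every unipotent element of $H_y^\iota$.

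By Lemma \ref{lemma:hull}(1), the projections of the $b_m$ to $\Lambda^2pT^\iota$ converge to a bivector $b$. By \eqref{eq:conjugate}, $b$ is decomposable, lies in $\Lambda^2pS_y^\iota$, and has $\Omega(b)=1$. It is also invariant under $\Sp(pS_y^\iota)$, since that group is generated by unipotent elements. So $b$ is a nonzero multiple of the bivector dual to the symplectic form on $pS_y^\iota$. As $b$ is decomposable, $\dim pS_y^\iota=2$. Since $\dim S_y^\iota\ge3$, it follows that $R^\iota\ne0$.

By Lemma \ref{lemma:hull}(2), there are a cylinder $C$ on $y$, with $a_C=\alpha\wedge\beta$, and $r\in R^\iota$ with $\beta(r)=1$. The core curve $\alpha$ does not vanish on $S_y^\iota$. Indeed, it is nonzero on $T$ and hence on $T^\iota$, which settles the case $\iota\ne\id$. If $\iota=\id$, then $\dim pT=4$ and we use the choice of $y$. As $b$ is nondegenerate on the plane $pS_y^\iota$, there is $\varphi\in(pS_y^\iota)^*$ with $b(\alpha,\varphi)\ne0$. If $\iota=\id$, extend $\varphi$ by zero on $pP_y$. The map \eqref{eq:transvection} is then a unipotent element of $H_y^\iota$, and it pulls $a_C$ back to $a_C+\alpha\wedge\varphi$. The invariance of $v$ gives $b(\alpha,\varphi)=v(\alpha\wedge\varphi)=0$, a contradiction.
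\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Take $U$ as in Theorem \ref{thm:test}, small enough that the prescribed cylinders have circumference at most some $L_0$ throughout $U$. The set $\Zc=\Mc\setminus GU$ is closed, invariant and proper, so it is a finite union of smaller orbit closures. A compact subset of $\Mc\setminus\Zc$ is covered by finitely many sets $A_jU$ with $A_j\in G$. Parabolicity and the Veech property are $G$-invariant, so $L=L_0\max_j\|A_j\|$ works.
\end{proof}

Some questions remain. Proposition \ref{prop:exponent} places the growth exponent of $\Np$ between $2\delta$ and $2-(1-\delta)/g$, and we do not know whether it always equals $2\delta$. Our $\varepsilon_g$ is ineffective because Solan's constant is, and we do not know whether it can be chosen independently of $g$. We also do not know whether the exceptional set $\Zc$ in Corollary \ref{cor:uniform} can be removed.

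\medskip
\textbf{AI Disclosure:} This note, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{AEM} A. Avila, A. Eskin and M. M\"oller, \textit{Symplectic and isometric $\SL(2,\R)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. 732 (2017), 1--20.

\bibitem{Bea} A. F. Beardon, \textit{The exponent of convergence of Poincar\'e series}, Proc. London Math. Soc. (3) 18 (1968), 461--483.

\bibitem{EFW} A. Eskin, S. Filip and A. Wright, \textit{The algebraic hull of the Kontsevich-Zorich cocycle}, Ann. of Math. (2) 188 (2018), 281--313.

\bibitem{EskMas} A. Eskin and H. Masur, \textit{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems 21 (2001), 443--478.

\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \textit{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. (2) 182 (2015), 673--721.

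\bibitem{GF} I. Gottlieb Fenves, \textit{Completely parabolic surfaces are Veech}, arXiv:2610.20566 (2026).

\bibitem{HowMoo} R. Howe and C. Moore, \textit{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.

\bibitem{HubLan} P. Hubert and E. Lanneau, \textit{Veech groups without parabolic elements}, Duke Math. J. 133 (2006), 335--346.

\bibitem{HubSch} P. Hubert and T. A. Schmidt, \textit{Infinitely generated Veech groups}, Duke Math. J. 123 (2004), 49--69.

\bibitem{LanNguWri} E. Lanneau, D.-M. Nguyen and A. Wright, \textit{Finiteness of Teichm\"uller curves in non-arithmetic rank 1 orbit closures}, Amer. J. Math. 139 (2017), 1449--1463.

\bibitem{Mas1} H. Masur, \textit{Lower bounds for the number of saddle connections and closed trajectories of a quadratic differential}, in: Holomorphic functions and moduli I, MSRI Publ. 10, Springer, 1988, 215--228.

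\bibitem{Mas2} H. Masur, \textit{The growth rate of trajectories of a quadratic differential}, Ergodic Theory Dynam. Systems 10 (1990), 151--176.

\bibitem{MatWri} C. Matheus and A. Wright, \textit{Hodge-Teichm\"uller planes and finiteness results for Teichm\"uller curves}, Duke Math. J. 164 (2015), 1041--1077.

\bibitem{McM2} C. T. McMullen, \textit{Billiards and Teichm\"uller curves on Hilbert modular surfaces}, J. Amer. Math. Soc. 16 (2003), 857--885.

\bibitem{McM1} C. T. McMullen, \textit{Teichm\"uller geodesics of infinite complexity}, Acta Math. 191 (2003), 191--223.

\bibitem{SmiWei4} J. Smillie and B. Weiss, \textit{Minimal sets for flows on moduli space}, Israel J. Math. 142 (2004), 249--260.

\bibitem{SmiWei2} J. Smillie and B. Weiss, \textit{Finiteness results for flat surfaces: a survey and problem list}, Fields Inst. Commun. 51, Amer. Math. Soc., 2007, 125--137.

\bibitem{SmiWei} J. Smillie and B. Weiss, \textit{Characterizations of lattice surfaces}, Invent. Math. 180 (2010), 535--557.

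\bibitem{SmiWei3} J. Smillie and B. Weiss, \textit{Finiteness results for flat surfaces: large cusps and short geodesics}, Comment. Math. Helv. 85 (2010), 313--336.

\bibitem{Sol} O. N. Solan, \textit{Orbits in Teichm\"uller dynamics admits a critical exponent gap}, arXiv:2411.09144 (2024).

\bibitem{Sul} D. Sullivan, \textit{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem{Thu} W. P. Thurston, \textit{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

\bibitem{Vee} W. A. Veech, \textit{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. 97 (1989), 553--583.

\bibitem{Vor} Ya. B. Vorobets, \textit{Planar structures and billiards in rational polygons: the Veech alternative}, Russian Math. Surveys 51 (1996), 779--817.

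\bibitem{Wri2} A. Wright, \textit{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. 18 (2014), 1323--1341.

\bibitem{Wri} A. Wright, \textit{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. 19 (2015), 413--438.

\end{thebibliography}

\end{document}
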